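\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fib}{\textsc{Fibredness}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Fibredness of hyperbolic 3--manifolds is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that it is NP-hard to decide whether a triangulated 3--manifold fibres over the circle, even if the manifold is known to be closed and hyperbolic, or hyperbolic with one cusp. Together with a recent result of Baroni, this makes the problem NP-complete. A Boolean formula is first encoded in a special polyhedron, and the polyhedron in a Dehn filling of a union of ideal octahedra. The isotropy of the boundary curve map is used to show that every fibration of the filling comes from a cohomology class of the polyhedron.
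\end{abstract}

\maketitle

\section*{Introduction}

Surface bundles were characterised among 3--manifolds by Stallings \cite{St} in terms of the fundamental group, and Thurston \cite{Th86} showed that the fibrations of a given manifold are organised by faces of a polytope. Normal surface theory has since provided algorithms to decide whether a manifold fibres; see Schleimer \cite{Sch} and Cooper and Tillmann \cite{CT}. Walsh \cite{W} raised the possibility of an efficient test for cusped manifolds, and Baroni \cite{Ba} recently showed that the problem lies in NP. No lower bound for its complexity appears to be known. This paper supplies the matching one.

The decision problem \Fib\ takes a triangulation of a compact, connected, orientable 3--manifold and asks whether the manifold is a surface bundle over the circle. Other problems about 3--manifolds are known to be NP-hard. They concern knot genus \cite{AHT}, the Thurston norm of links \cite{La17}, Heegaard genus \cite{BDS} and embeddability in $\R^3$ \cite{MRST}. Closest in spirit is the result of Burton and Spreer \cite{BS} that detecting taut angle structures is NP-complete. That result concerns a property of the given triangulation, and does not apply to a property of the underlying manifold.

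Let $Y$ be a special polyhedron. A \emph{layering} of $Y$ is a choice of directions on its edges, subject to a condition at each vertex, together with a positive solution of one linear matching equation for each face. Layerings are introduced in Section~\ref{sec:layered}. Section~\ref{sec:manifold} associates to $Y$ a union $X$ of regular ideal octahedra and a Dehn filling $M(Y)$ of $X$. The main points are the following:
\begin{enumerate}
\item Layered polyhedra can be joined by annuli, and the result can be made special by a procedure which does not depend on the layering (see Lemma~\ref{lem:lune}).
\item The manifold $M(Y)$ is hyperbolic and has a triangulation of size linear in that of $Y$ (see Lemmata~\ref{lem:hyperbolic} and~\ref{lem:size}).
\item Every layering of $Y$ gives a fibration of $M(Y)$ (see Lemma~\ref{lem:fibration}).
\end{enumerate}
The octahedral manifold is that of Costantino and Thurston \cite{CoT}, and $M(Y)$ has $Y$ as a shadow in the sense of Turaev \cite{Tu}. Its description by a path of pants decompositions is due to Agol \cite{Ag}.

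A hardness proof must also rule out unintended fibrations. Section~\ref{sec:boundary} does this with an idea taken from Tillmann's study of spun-normal surfaces \cite{Ti}. There, the boundary curves of a surface are a linear function of its coordinates, and the intersection pairing on the cusps pulls back to a skew-symmetric form which vanishes on surfaces that can be superimposed. A fibre need not be spun-normal \cite{Ka}, so cohomology classes take the place of quadrilateral coordinates here. An arbitrary class is paired with a weighted sum of pairs of pants, and the filling turns the vanishing of the pairing into the vanishing of a positive definite form. In this setting the isotropy itself is classical (compare Hatcher \cite{Ha}), and the resulting identity is closely related to Turaev's formula for the intersection form of a shadow. The outcome is the following transfer from polyhedra to manifolds; \emph{open faces} are defined in Subsection~\ref{sub:simple}.

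\begin{thm}\label{thm:transfer}
Let $Y$ be a special polyhedron with $v$ vertices and at most one open face. If there is an open face, assume that its attaching curve has infinite order in $H_1(Y;\Z)$. Then one can construct, in time polynomial in $v$, a triangulation with $O(v)$ tetrahedra of a compact, orientable 3--manifold $M(Y)$ such that
\begin{enumerate}
\item the interior of $M(Y)$ is hyperbolic of finite volume, with one cusp for each open face;
\item there is an epimorphism $\pi_1(M(Y))\to\pi_1(Y)$ through which every homomorphism $\pi_1(M(Y))\to\Z$ factors; and
\item if $Y$ has a layering, then $M(Y)$ fibres over the circle.
\end{enumerate}
\end{thm}

Section~\ref{sec:reduction} builds a polyhedron from a Boolean formula. Tori are used to impose linear equations on a cohomology class. Copies of a one-relator group, whose fibred classes are determined by Brown's algorithm \cite{Br}, confine each variable to one of two small intervals. This proves the main result.

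\begin{thm}\label{thm:main}
\Fib\ is NP-hard. More precisely, there is a polynomial time algorithm which takes an instance $\Phi$ of \textsc{Positive 1-in-3 Sat} with $n$ clauses and returns a triangulation with $O(n)$ tetrahedra of a closed, orientable, hyperbolic 3--manifold which fibres over the circle if and only if $\Phi$ has a solution. The same holds with ``one-cusped'' in place of ``closed''.
\end{thm}

\begin{cor}\label{cor:main}
\Fib\ is NP-complete. In particular, it is not in coNP unless $\mathrm{NP}=\mathrm{coNP}$. Under the exponential time hypothesis, no algorithm decides it in time $2^{o(t)}$, where $t$ is the number of tetrahedra.
\end{cor}

Membership in NP is Baroni's theorem \cite{Ba}, and it is used for nothing else. Section~\ref{sec:examples} contains examples.

The first Betti numbers of the manifolds in Theorem~\ref{thm:main} grow with the formula, and the difficulty lies in finding a fibred face among exponentially many candidates. Nothing is proved here about manifolds of bounded first Betti number, or about complements of knots and links in the 3--sphere.

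\tableofcontents

\section{Layered polyhedra}
\label{sec:layered}

This section defines layerings and gives two sources of them. The notion is dual to that of a layered taut triangulation \cite{La00}, except that the polyhedron is not required to be a spine of a 3--manifold. It can also be viewed as a circle-valued Morse function in the sense of Bestvina and Brady \cite{BB}.

\subsection{Simple polyhedra}
\label{sub:simple}

\begin{definition}[Simple polyhedron]
A \emph{simple polyhedron} is a connected space $Y$ obtained from a finite 4--valent graph $\Gamma$ by attaching finitely many \emph{faces} along closed edge paths, such that three sheets meet along each edge and the link of each vertex is the complete graph $K_4$. A face is either a disc, or an annulus attached along both boundary curves, or a copy of $S^1\times[0,1)$ attached along $S^1\times\{0\}$. A face of the last kind is termed \emph{open}. The polyhedron is \emph{special} if no face is an annulus.
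\end{definition}

The graph $\Gamma$ may have loops and multiple edges. It is connected if $Y$ is special.

Consider a trivalent graph, possibly with some half-open edges, called \emph{legs}. A \emph{Whitehead move} contracts an edge with two distinct endpoints and expands the resulting 4--valent vertex in a different way. If the move is performed over an interval of time, then the graph sweeps out a 2--complex with a single vertex, and this vertex has link $K_4$.

\subsection{Layerings}

\begin{definition}[Layering]
A \emph{layering} of a simple polyhedron assigns a direction and a positive rational \emph{weight} to each edge, such that:
\begin{itemize}
\item[(L1)] Each vertex has two incoming and two outgoing edges.
\item[(L2)] The boundary of each disc face consists of two directed paths of equal total weight. They run from one corner, the \emph{source}, to another, the \emph{sink}.
\item[(L3)] The attaching curves of all other faces are directed cycles. The two cycles of an annulus are homotopic in the annulus as directed curves, and they have equal total weight.
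\end{itemize}
\end{definition}

Reversing all directions gives another layering. If $Y$ is special, then the equalities in (L2) say that the weights form a 1--cocycle. Its class in $H^1(Y;\Q)$ is the \emph{class of the layering}.

\subsection{Removing annuli}

The following uses the lune move of Matveev \cite{Ma}. The important point is that one polyhedron $Y'$ serves for all layerings of $Y$.

\begin{lem}[Lune move]\label{lem:lune}
Let $Y$ be a simple polyhedron with $v$ vertices and $k$ annular faces. One can construct in polynomial time a special polyhedron $Y'$ with $v+2k$ vertices, and a homotopy equivalence $Y\to Y'$ which matches the open faces, such that every layering of $Y$ induces a layering of $Y'$. The weight of each cycle in $\Gamma$ is preserved.
\end{lem}

\begin{proof}
Let $A$ be an annular face. Choose an arc $\delta$ across $A$ from one boundary curve to the other, ending in two distinct interior points of edges. A neighbourhood of $\delta$ in $Y$ has the form $H\times(-1,1)$, where $H$ is the graph consisting of $\delta$ and four legs. Replace $H\times[-\frac12,\frac12]$ by the trace of a Whitehead move on $\delta$ followed by its inverse. This introduces two vertices, two edges joining them, and a bigon bounded by these edges. The face $A$ is cut along $\delta$ and becomes a disc. All other faces keep their topological types.

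Collapsing the arcs $\delta\times\{s\}$, $|s|\le\frac12$, in the old polyhedron gives the same complex as collapsing the level arcs of the bigon in the new one. Both quotient maps have contractible fibres, so the homotopy type is unchanged.

Now suppose that a layering is given. By (L3), the two edge segments in $H\times(-1,1)$ point the same way. Direct the two new edges this way as well, and give both a small weight $\varepsilon$. Each of the two old segments has been broken in two; distribute weights so that its total drops by $\varepsilon$. Then (L1) holds at the new vertices, and (L2) holds for the bigon. The boundary of the disc obtained from $A$ consists of the two old cycles, each cut open and shortened by $\varepsilon$, so (L2) holds for it too. Any other face passing through the neighbourhood loses $\varepsilon$ on an old segment and regains it on a new edge. The result is therefore a layering.

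Repeating this for each annular face gives $Y'$.
\end{proof}

\subsection{Tori}

\begin{lem}[Layered torus]\label{lem:torus}
Let $\mathcal C$ be a finite family of rational closed geodesics in general position on $T=\R^2/\Z^2$, not all parallel. Attaching an open face along each of them gives a special polyhedron. Every $\varphi\in H^1(T;\Q)$ which is non-zero on all members of $\mathcal C$ is the class of a layering.
\end{lem}

\begin{proof}
The link of a crossing is a circle with two diameters, which is $K_4$. The complementary regions of $\mathcal C$ are convex polygons. Represent $\varphi$ by a linear 1--form. Direct each edge so that the form is positive on it, and take the integral as the weight. Conditions (L1) and (L3) hold since each geodesic is directed coherently. Condition (L2) holds since a linear function which is not constant on any side of a convex polygon has exactly one local minimum and one local maximum on its boundary.
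\end{proof}

\subsection{Mapping tori of graphs}

\begin{lem}[Layered mapping torus]\label{lem:mapping torus}
Let $\varphi_0\colon G\to\Z$ be an epimorphism whose kernel is free of finite rank at least two, and let $a,b\in G$ satisfy $\varphi_0(a)=\varphi_0(b)=1$. Then there is a special polyhedron $Z$ with $\pi_1(Z)=G$ and exactly two open faces, attached along curves representing $a$ and $b$, such that every class in some neighbourhood of $\varphi_0$ in $H^1(G;\Q)$ is the class of a layering of $Z$.
\end{lem}

\begin{proof}
Any two marked trivalent graphs of the same rank are related by a sequence of Whitehead moves (see \cite{CV}). Hence there is a sequence of moves from a trivalent graph to itself which realises the monodromy of $G$.

Attach two legs at interior points of edges. Sliding the foot of a leg past a vertex, or past the other foot, is a Whitehead move. So the legs can be carried along the sequence, sliding them off an edge whenever it is about to be contracted. At the end, slide each leg back to its initial position. The return paths are arbitrary, and can be chosen such that the two feet trace out loops representing $a$ and $b$ in the mapping torus.

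Next, insert moves at the beginning of the sequence so that every edge of the initial graph other than the legs is contracted at some time. If the edge is not a loop, perform a move on it and then the inverse move. If it is a loop, then the third edge at its vertex is not a leg. A move on that edge turns the loop into an edge with distinct endpoints; treat this as before, and then undo the first move.

Perform the moves at distinct rational times in $\R/\Z$, and let $Z$ be the complex swept out. Its edges are the traces of vertices, and its faces are the traces of edges. The legs sweep out two open faces. Every other edge is eventually contracted, and so sweeps out a disc. Thus $Z$ is special, and $\pi_1(Z)=G$. Direct the edges of $Z$ by time, and let the weight of an edge be its duration. This is a layering with class $\varphi_0$. A rational class close to $\varphi_0$ is represented by a rational cocycle close to these weights. Such a cocycle is still positive, and hence is a layering with the same directions.
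\end{proof}

\section{The manifold of a special polyhedron}
\label{sec:manifold}

Throughout this section and the next, $Y$ is a special polyhedron with singular graph $\Gamma$ and $v$ vertices. The manifold $M(Y)$ is constructed, and all parts of Theorem~\ref{thm:transfer} are established except for the factorisation in part (2).

\subsection{Blocks}

View $S^3$ as the double of a tetrahedron, and let $B$ be the complement of an open regular neighbourhood of the 1--skeleton $K_4$. The boundary of $B$ consists of four pairs of pants $P_1,\dots,P_4$, one for each vertex of $K_4$, and six annuli $A_{ij}$, one for each edge. Two descriptions of the \emph{block} $B$ will be used; both can be found in \cite{Ag}.

First, the double of the normal quadrilateral separating $\{1,2\}$ from $\{3,4\}$ is a four-holed sphere $\Sigma$, and $B$ is a product $\Sigma\times I$. Its bottom is $P_1\cup A_{12}\cup P_2$, its top is $P_3\cup A_{34}\cup P_4$, and the other four annuli form $\partial\Sigma\times I$. By symmetry, there is such a description for every division of the four pants into two pairs.

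Second, the complement of the annuli in $B$ is the double of a regular ideal hyperbolic octahedron along four pairwise non-adjacent faces. Each $P_i$ is then totally geodesic and consists of two ideal triangles, one in each octahedron. The horospheres through the midpoints of the edges meet each octahedron in unit squares, and each $A_{ij}$ corresponds to two such squares.

\subsection{The cusped manifold}

Take an oriented block for each vertex of $Y$, identifying $K_4$ with the link of the vertex. An edge $e$ of $Y$ determines a pair of pants at each of its ends, and the three sheets along $e$ determine a bijection between their boundary curves. Glue the two pants by the unique orientation reversing isometry which realises this bijection, and denote the resulting surface by $P_e$. This gives a compact, oriented manifold $X$, whose interior is hyperbolic and consists of $2v$ regular ideal octahedra. The annuli of the blocks fit together to form one boundary torus $T_f$ for each face $f$ of $Y$.

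The torus $T_f$ is tiled by unit squares. Let $\gamma_f$ be the core curve of one of its annuli; it has length two. In each square, consider the segment perpendicular to $\gamma_f$ which joins the midpoints of the two sides lying on pants. Orient the attaching curve of $f$, and orient these segments accordingly. They form a 1--cycle which meets $\gamma_f$ twice. Define $\lambda_f\in H_1(T_f;\Q)$ to be half of its class, and orient $\gamma_f$ such that $\gamma_f\cdot\lambda_f=1$ with respect to the boundary orientation.

The cycle has either two components or one. Accordingly, either $\lambda_f$ or $\lambda_f+\frac12\gamma_f$ is an integral class. Choose $n_f\in\{4,\frac92\}$ such that
\begin{equation}\label{eq:slope}
s_f=\lambda_f+n_f\gamma_f
\end{equation}
is integral. Then $s_f$ is a slope which meets $\gamma_f$ once.

\subsection{The filling}

\begin{definition}[The manifold $M(Y)$]
The manifold $M(Y)$ is obtained from $X$ by attaching, for each disc face $f$, a solid torus $V_f$ to $T_f$ with meridian $s_f$. The tori corresponding to open faces are not filled.
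\end{definition}

\begin{lem}[Hyperbolicity]\label{lem:hyperbolic}
The interior of $M(Y)$ has a complete hyperbolic metric of finite volume.
\end{lem}

\begin{proof}
The squares bound disjoint cusp neighbourhoods (after an arbitrarily small shrinking). Since $\lambda_f$ is perpendicular to $\gamma_f$, the slope $s_f$ has length greater than $2n_f\ge8>2\pi$. By the $2\pi$--theorem of Gromov and Thurston \cite{BH}, the filling carries a complete metric of finite volume and pinched negative curvature. It is therefore hyperbolic by geometrisation \cite{Th82,MT}.
\end{proof}

\begin{lem}[Size]\label{lem:size}
A triangulation of $M(Y)$ with $O(v)$ tetrahedra can be constructed in polynomial time.
\end{lem}

\begin{proof}
The truncated octahedra give $X$ a cell structure with $O(v)$ cells. If the attaching curve of $f$ has length $\ell$, then $T_f$ consists of $2\ell$ squares. The slope $s_f$ is represented by a simple closed curve which runs straight across all annuli but one, and winds at most five times around that one. Subdivide $T_f$ along this curve, and attach a 2--cell and a 3--cell. The sum of all the lengths $\ell$ is $6v$, so the total number of cells and incidences is $O(v)$. Barycentric subdivision now gives the triangulation.
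\end{proof}

\begin{lem}[Fundamental group]\label{lem:group}
The quotient of $\pi_1(M(Y))$ by the normal closure of all curves $\gamma_f$ is $\pi_1(Y)$.
\end{lem}

\begin{proof}
The group $\pi_1(B)$ is normally generated by the cores of the six annuli, since these are the meridians of a graph in $S^3$. By van Kampen's theorem, killing all $\gamma_f$ in $\pi_1(X)$ therefore leaves $\pi_1(\Gamma)$. The image of $s_f$ in this group is the attaching curve of $f$.
\end{proof}

\subsection{Fibrations from layerings}

\begin{lem}[Layering gives fibration]\label{lem:fibration}
If $Y$ has a layering, then $M(Y)$ fibres over the circle. The class of the fibration is a positive multiple of the pull-back of the class of the layering.
\end{lem}

\begin{proof}
After scaling, the weights $w(e)$ are positive integers. A map $h\colon M(Y)\to\R/\Z$ is defined piece by piece.

Using (L1), write each block as $\Sigma\times[-\frac14,\frac14]$, with the pants of the two incoming edges at the bottom and those of the two outgoing edges at the top. Let $h$ be the projection to the second factor. For each edge $e$, insert a collar $P_e\times[\frac14,w(e)-\frac14]$ between the two blocks, following the direction of $e$, and again let $h$ be the projection. This defines $h$ on $X$.

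Let $f$ be a disc face. By (L2), the torus $T_f$ is a cyclic union of four annuli parallel to $\gamma_f$. The source gives an annulus in the top of a block and the sink gives an annulus in the bottom of a block; $h$ is constant on each. The two directed paths give two annuli along which $h$ increases strictly, with level sets parallel to $\gamma_f$. The total increase is $w-\frac12$ on both, where $w$ is the common weight of the paths. Since $s_f$ meets $\gamma_f$ once, $V_f$ can be written as $(S^1\times I)\times[\frac14,w-\frac14]$ such that these four annuli are its bottom, its top and its two sides, and such that the last projection extends $h$. If $f$ is open, then (L3) shows that $h$ restricts to a fibration of $T_f$.

Thus $M(Y)$ is a union of products over intervals, in which tops are glued to bottoms and sides are glued to sides preserving levels. It follows that the pre-images under $h$ of $[-\frac14,\frac14]$ and $[\frac14,\frac34]$ are both products, and so $h$ is a fibration. By construction, its class vanishes on each $\gamma_f$ and agrees with the weights on cycles in $\Gamma$.
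\end{proof}

\section{The boundary curve map}
\label{sec:boundary}

The previous section produced fibrations of $M(Y)$ from the polyhedron. This section shows that there are no cohomology classes other than those of the polyhedron. The argument compares the boundary curves of an arbitrary class with those of the pants.

\subsection{Isotropy}

The \emph{boundary curve map} $\partial\colon H^1(X;\R)\to\bigoplus_f H_1(T_f;\R)$ is the linear map which takes the class dual to an oriented surface to the boundary of that surface. The class $\partial u$ is determined by the numbers
\[
m_f(u)=u(\gamma_f)\qquad\text{and}\qquad l_f(u)=u(\lambda_f).
\]
Up to sign, the sum of the intersection numbers of $\partial u$ and $\partial u'$ is the value of $u\cup u'$ on the fundamental class of $\partial X$. This class is trivial in $X$, so for all $u,u'\in H^1(X;\R)$:
\begin{equation}\label{eq:isotropy}
\sum_f m_f(u)\,l_f(u')-l_f(u)\,m_f(u')=0.
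\end{equation}

\subsection{Comparison with pairs of pants}

\begin{lem}[Boundary identity]\label{lem:identity}
Every $u\in H^1(X;\R)$ satisfies $\sum_f m_f(u)\,l_f(u)=0$.
\end{lem}

\begin{proof}
Orient the edges of $Y$ arbitrarily, and let $[f:e]$ be the signed number of times the attaching curve of $f$ runs along $e$. Let $D\subset X$ be the graph dual to the decomposition into octahedra. The surface $P_e$ consists of two triangles; denote the edges of $D$ dual to them by $e^+$ and $e^-$, both oriented like $e$.

The segments which define $\lambda_f$ pass from one octahedron to the next only through pants. Each time the attaching curve of $f$ runs along $e$, they cross both triangles of $P_e$ once. Hence $2\lambda_f$ is homologous in $X$ to the cycle $\sum_e[f:e](e^++e^-)$ of $D$. Represent the restriction of $u$ to $D$ by a cochain $c$, and put $z_e=\frac12\big(c(e^+)+c(e^-)\big)$. Then
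\[
l_f(u)=\sum_e[f:e]\,z_e .
\]
Give $P_e$ the transverse orientation of $e$, and let $u'$ be the class dual to $\sum_e z_eP_e$. The curve $\gamma_f$ is disjoint from all pants, and $\lambda_f$ has intersection number $[f:e]$ with $P_e$. So $m_f(u')=0$ and $l_f(u')=l_f(u)$ for each $f$. The claim is now equation~(\ref{eq:isotropy}).
\end{proof}

\subsection{Classes of the filling and Proof of Theorem \ref{thm:transfer}}

\begin{pro}[No further classes]\label{pro:no further}
Let $Y$ satisfy the hypotheses of Theorem~\ref{thm:transfer}. Then every $u\in H^1(M(Y);\R)$ vanishes on all curves $\gamma_f$.
\end{pro}

\begin{proof}
Restrict $u$ to $X$. Suppose first that there is an open face $o$. By hypothesis, some class in $H^1(Y;\R)$ is non-zero on its attaching curve. Let $u'$ be the pull-back of this class to $X$. Then $m_f(u')=0$ for all $f$, $l_f(u')=0$ for all disc faces $f$, and $l_o(u')\neq0$. Equation~(\ref{eq:isotropy}) reduces to $m_o(u)\,l_o(u')=0$. Hence $m_o(u)=0$.

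If $f$ is a disc face, then $u(s_f)=0$, and (\ref{eq:slope}) gives $l_f(u)=-n_f\,m_f(u)$. Whether or not there is an open face, Lemma~\ref{lem:identity} therefore becomes
\[
\sum_f n_f\,m_f(u)^2=0,
\]
where the sum is over the disc faces. All $n_f$ are positive, so all $m_f(u)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The triangulation is given by Lemma~\ref{lem:size}, and part (1) is Lemma~\ref{lem:hyperbolic}. Part (2) follows from Lemma~\ref{lem:group} and Proposition~\ref{pro:no further}. Part (3) is Lemma~\ref{lem:fibration}.
\end{proof}

\section{The reduction}
\label{sec:reduction}

An instance $\Phi$ of \textsc{Positive 1-in-3 Sat} is a non-empty list of \emph{clauses}, each of which is a triple of variables. A \emph{solution} is a truth assignment which makes exactly one entry of each clause true. Deciding whether a solution exists is NP-complete \cite{Sc,GJ}. In what follows, \emph{false} and \emph{true} are represented by the numbers $1$ and $2$. A clause is then satisfied if and only if its three entries add up to $4$.

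\subsection{A one-relator group}
\label{sub:gate}

Brown's criterion \cite{Br} will be used in the following form. Let $G=\langle a,b\mid r\rangle$, where $r$ is non-trivial and cyclically reduced, and let $\varphi\colon G\to\Z$ be non-zero on both $a$ and $b$. Consider the values of $\varphi$ on the initial segments of $r$ of lengths $0,1,\dots,|r|-1$. If $\ker\varphi$ is finitely generated, then both the maximum and the minimum of this sequence are attained exactly once.

From now on, let
\[
G=\langle\, a,b \mid ab\,a^2b^2\,ab=ba\,a^2b^2\,ba\,\rangle .
\]
Both sides of the relation have the same exponent sums, so $\varphi\mapsto(\varphi(a),\varphi(b))$ identifies $H^1(G;\R)$ with $\R^2$. A \emph{double cone} is a subset of $\R^2\setminus\{0\}$ which is invariant under all non-zero scalars.

\begin{lem}[The gate]\label{lem:gate}
There are a special polyhedron $Z$ with $\pi_1(Z)=G$, having two open faces attached along curves representing $a$ and $b$, and non-empty open double cones $C,U\subset\R^2$ disjoint from the coordinate axes, such that
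\begin{enumerate}
\item every rational class in $C$ is the class of a layering of $Z$; and
\item no integral class in $U$ has finitely generated kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_0=(1,1)$. Its kernel is generated by the elements $x_i=a^i(ba^{-1})a^{-i}$, $i\in\Z$, subject to the relations
\[
x_{i+1}\,x_{i+4}\,x_{i+5}\,x_{i+7}=x_i\,x_{i+4}\,x_{i+5}\,x_{i+6}.
\]
Each of $x_i$ and $x_{i+7}$ occurs once in this relation, so the kernel is free on $x_0,\dots,x_6$. Lemma~\ref{lem:mapping torus} gives $Z$ and a neighbourhood of $(1,1)$. Since layerings can be scaled and reversed, (1) holds for a thin double cone $C$ around $(1,1)$.

The cyclically reduced relator is the left side of the relation times the inverse of the right side. In $H_1(G)=\Z^2$, its initial segments are the points
\begin{gather*}
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2),\ (3,3),\ (4,3),\\
(4,4),\ (3,4),\ (3,3),\ (3,2),\ (3,1),\ (2,1),\ (1,1),\ (0,1).
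\end{gather*}
The class $(1,-1)$ takes its maximum at $(3,1)$ and at no other point, and the same is then true for all nearby classes. This point is visited twice. By Brown's criterion, (2) holds for a thin double cone $U$ around $(1,-1)$.
\end{proof}

The polyhedron $Z$ is termed a \emph{gate}. It is fixed once and for all, as is the list in the next lemma.

\subsection{Two-valued variables}

An integral linear form $px+qy$ is \emph{primitive} if $p$ and $q$ are coprime. Let
\[
J=\big(\tfrac34,\tfrac54\big)\cup\big(\tfrac74,\tfrac94\big).
\]

\begin{lem}[Separation]\label{lem:separation}
There is a finite list of isomorphisms $L_1,\dots,L_k\colon\R^2\to\R^2$, each given by two primitive forms $L_j=(\alpha_j,\beta_j)$, such that
\begin{enumerate}
\item $L_j(1,1)\in C$ and $L_j(1,2)\in C$ for all $j$; and
\item if $x\ne0$ and $y/x\notin J$, then $L_j(x,y)\in U$ for some $j$.
\end{enumerate}
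\end{lem}

\begin{proof}
Regard $C$ and $U$ as open subsets of $\R P^1$, and let $K=\R P^1\setminus J$, using the coordinate $y/x$. Let $z\in K$. The points $1$, $2$ and $z$ are distinct, so some projective transformation takes $1$ and $2$ into $C$ and $z$ into $U$. These are open conditions.

For a non-zero real vector $w$ and large $R$, there is a primitive integer vector within distance $o(R)$ of $Rw$. Applying this to both rows of a matrix shows that integer matrices with primitive rows are dense in $\mathrm{PGL}_2(\R)$. The transformation may therefore be assumed to be of this kind. It takes a neighbourhood of $z$ into $U$, and finitely many such neighbourhoods cover the compact set $K$.
\end{proof}

\subsection{The polyhedron of a formula}
\label{sub:formula}

Let $\Phi$ have $n$ clauses. For each of the $3n$ occurrences of a variable in a clause, take a torus $T_i$ with a basis $\tau_i,\eta_i$ of its first homology, and $k$ gates $Z_{i1},\dots,Z_{ik}$. For each clause $c$, take a torus $S_c$ with a basis $\xi_c,\xi'_c$. To \emph{join} two oriented curves is to attach an annulus along them which makes them homotopic. Make the following joins, using a new closed geodesic on a torus each time:
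\begin{enumerate}
\item Join $\tau_i$ to $\tau_{i+1}$ for $1\le i<3n$.
\item Join $\eta_i$ to $\eta_{i'}$ whenever $i$ and $i'$ are consecutive occurrences of the same variable.
\item If the clause $c$ consists of the occurrences $i,i',i''$, join $\xi_c$ to $\eta_i$, join $\xi'_c$ to $\eta_{i'}$, and join $\xi_c+\xi'_c$ to $4\tau_{i''}-\eta_{i''}$.
\item Join the curves $a$ and $b$ of $Z_{ij}$ to $\alpha_j(\tau_i,\eta_i)$ and $\beta_j(\tau_i,\eta_i)$ respectively. Here the annuli take the place of the two open faces of the gate.
\end{enumerate}
All these classes on the tori are primitive. The geodesics on each torus are chosen rational and in general position. They are not all parallel, by (3) and (4). Their number is bounded independently of $\Phi$, so they can be taken from a fixed finite list of arrangements.

The result is a simple polyhedron with $O(n)$ vertices and $O(n)$ annular faces. Let $Y_\Phi$ be the special polyhedron obtained from it by Lemma~\ref{lem:lune}. Define $Y^*_\Phi$ in the same way, but with an open face attached along one more geodesic of class $\tau_1$.

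Both polyhedra have the same fundamental group $\Pi$. It is the fundamental group of a finite graph of groups. The vertex groups are copies of $\Z^2$ and of $G$, and each edge group is infinite cyclic and a proper subgroup of the adjacent vertex groups.

A homomorphism $\varphi\colon\Pi\to\Q$ takes one value $x$ on all $\tau_i$, and one value $y_p$ on all $\eta_i$ belonging to the variable $p$. It satisfies
\begin{equation}\label{eq:clause}
y_p+y_q+y_r=4x\qquad\text{for each clause }(p,q,r),
\end{equation}
and its restriction to a gate $Z_{ij}$ belonging to $p$ is the class $L_j(x,y_p)$. Conversely, any solution of (\ref{eq:clause}) determines homomorphisms on the vertex groups which agree on the edge groups, and so comes from some $\varphi$. Taking $x=3$ and all $y_p=4$ shows that $\tau_1$ has infinite order in homology. Theorem~\ref{thm:transfer} therefore applies to both $Y_\Phi$ and $Y_\Phi^*$.

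\begin{lem}[Solution gives layering]\label{lem:yes}
If $\Phi$ has a solution, then $Y_\Phi$ and $Y^*_\Phi$ have layerings.
\end{lem}

\begin{proof}
Put $x=1$, and put $y_p=2$ or $y_p=1$ according to whether $p$ is true or false. Then (\ref{eq:clause}) holds, and one obtains compatible classes on all tori and gates.

The class on each gate lies in $C$ by Lemma~\ref{lem:separation}, and so is the class of a layering by Lemma~\ref{lem:gate}. The values on the geodesics used in (1)--(3), and on the additional geodesic of $Y_\Phi^*$, are positive. The values on those used in (4) are non-zero, since $C$ misses the coordinate axes. Hence each torus is layered by Lemma~\ref{lem:torus}.

The two ends of each annulus are directed cycles on which the classes take the same value. So (L3) holds, and the layerings of the pieces combine to a layering of their union. Now apply Lemma~\ref{lem:lune}.
\end{proof}

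\subsection{Finitely generated kernels}

The next lemma is a standard consequence of Bass--Serre theory; see Cashen and Levitt \cite{CL} for more general statements.

\begin{lem}[Restriction]\label{lem:restriction}
Let $\varphi\colon\Pi\to\Z$ be an epimorphism with finitely generated kernel $N$. Then $\varphi$ is non-trivial on each edge group, and its restriction to each vertex group has finitely generated kernel.
\end{lem}

\begin{proof}
The action of $\Pi$ on its Bass--Serre tree $\mathcal T$ is minimal, because the edge groups are proper in the vertex groups. Suppose that $N$ fixes a vertex. Its fixed subtree is then $\Pi$--invariant, and hence equal to $\mathcal T$. So $N$ lies in an edge group and is cyclic. This is impossible, since $N$ contains the commutator subgroup of $G$, and hence that of a free group of rank seven.

The finitely generated group $N$ therefore has a unique minimal invariant subtree, on which it acts with finite quotient. This subtree is $\Pi$--invariant, so $\mathcal T/N$ is finite. The edges of $\mathcal T/N$ lying over an edge with group $E$ correspond to the cosets of $\varphi(E)$ in $\Z$. Hence $\varphi(E)\neq0$, and so $N\cap E$ is trivial. Thus $N$ acts on $\mathcal T$ with trivial edge stabilisers. Each of its vertex stabilisers is then a free factor of $N$, and so is finitely generated.
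\end{proof}

\begin{lem}[Finitely generated kernel gives solution]\label{lem:no}
Let $\varphi\colon\Pi\to\Z$ be an epimorphism with finitely generated kernel. Then $x\neq0$ and $y_p/x\in J$ for each variable $p$, and $\Phi$ has a solution.
\end{lem}

\begin{proof}
The class $\tau_1$ generates an edge group, so $x\ne0$ by Lemma~\ref{lem:restriction}. By the same lemma and Lemma~\ref{lem:gate}, none of the classes $L_j(x,y_p)$ lies in $U$. Lemma~\ref{lem:separation} gives $y_p/x\in J$.

Declare $p$ to be true if $y_p/x$ lies in $(\frac74,\frac94)$, and false otherwise. If a clause has no true entry, then its three ratios add up to less than $\frac{15}4$. If it has at least two true entries, then they add up to more than $\frac{17}4$. By (\ref{eq:clause}) the sum is $4$, so exactly one entry is true.
\end{proof}

\subsection{Fibrations and Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
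Let $Y$ be $Y_\Phi$ in the closed case and $Y^*_\Phi$ in the one-cusped case. It has $O(n)$ vertices and is constructed in polynomial time. Theorem~\ref{thm:transfer} provides a triangulation with $O(n)$ tetrahedra of the manifold $M(Y)$, which is hyperbolic with the required number of cusps.

If $\Phi$ has a solution, then $Y$ has a layering by Lemma~\ref{lem:yes}, and so $M(Y)$ fibres.

Conversely, suppose that $M(Y)$ fibres. The fibre may be assumed connected, so there is an epimorphism $\pi_1(M(Y))\to\Z$ whose kernel is the fundamental group of a compact surface. By Theorem~\ref{thm:transfer}(2), it factors through an epimorphism $\varphi\colon\Pi\to\Z$. The kernel of $\varphi$ is the image of the surface group, and hence is finitely generated. Lemma~\ref{lem:no} shows that $\Phi$ has a solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first two statements follow from Theorem~\ref{thm:main} and \cite{Ba}. By \cite{IPZ}, the exponential time hypothesis implies that \textsc{3-Sat} with $n$ clauses cannot be decided in time $2^{o(n)}$. The usual reduction to \textsc{Positive 1-in-3 Sat} increases the number of clauses by a bounded factor, and Theorem~\ref{thm:main} gives $t=O(n)$.
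\end{proof}

\section{Examples}
\label{sec:examples}

The transfer from polyhedra to manifolds is first illustrated with a familiar spine. Then the manifolds of two small formulas are described.

\subsection{The spine of the figure eight knot complement}

Let $Y$ be the spine dual to the monodromy triangulation of the figure eight knot complement. It has two vertices, four edges and two hexagonal faces. Direct the edges by the transverse orientation of the fibre. The boundary of each hexagon then consists of two directed paths of length three, so giving each edge the weight $\frac12$ defines a layering.

The manifold $X$ consists of four octahedra and has two cusps. Its filling $M(Y)$ is closed and hyperbolic, and it has first Betti number one by Theorem~\ref{thm:transfer}(2). The fibre of the knot complement meets $Y$ in a graph with two trivalent vertices. Accordingly, the fibre of $M(Y)$ is a union of two pairs of pants, and has genus two.

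\subsection{A formula with three solutions}

Let $\Phi$ be the single clause $(p,q,r)$. Its three solutions give fibred classes of $M(Y_\Phi)$ with $x=1$ and with $(y_p,y_q,y_r)$ equal to $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. The average of any two of them has an entry equal to $\frac32\notin J$, and so is not fibred by Lemma~\ref{lem:no}. The cone over a fibred face of the Thurston norm ball is convex \cite{Th86}, so the three classes belong to three different faces. The same argument shows for any formula that distinct solutions give distinct fibred faces.

\subsection{A formula with no solution}

Let $\Phi$ consist of all four triples in a set of four variables. Each variable lies in three clauses, and three does not divide four, so there is no solution. The equations (\ref{eq:clause}) force $y_p=\frac43x$ for all $p$, and thus have non-zero solutions. Hence $M(Y_\Phi)$ is a closed hyperbolic manifold with positive first Betti number. But every class has either $x=0$ or $y_p/x=\frac43\notin J$, and none of them is fibred.

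\end{document}
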